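\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\OO}{\mathcal O}
\newcommand{\fl}{\mathfrak l}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{On the failure of the construction of elliptic units\\ for CM-fields of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
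\maketitle

\begin{abstract}
We study the values of Hilbert modular forms and functions along a tower of CM points whose conductors are powers of a prime of degree one.

The first theorem says that, for an arbitrary hypersurface and an arbitrary finite set $S$ of primes, the $S$-integral members of a tower have density zero. Up to this exceptional set, it proves the analogue of Ih's conjecture for towers of CM points. The second theorem determines the modular forms whose conjugate values have $S$-unit quotients along a tower. In positive weight they exist only for imaginary quadratic fields, where they are the forms without zeros that give elliptic units.

The third theorem treats modular functions. For a quartic CM-field, it shows that every non-constant Hilbert modular function fails to give $S$-units in almost all the layers of a tower.
\end{abstract}

\section*{Introduction}

By the theory of Shimura and Taniyama \cite{Shimura}, abelian varieties of CM-type generate class fields over their reflex fields. The extent of these fields was determined by Wei \cite{Wei} in terms of the Verlagerung, and Oishi-Tomiyasu \cite{OT} refined this description to finite level. Over an imaginary quadratic field, complex multiplication also provides units in the class fields, namely the quotients of conjugate values of $\Delta$ (\textit{cf.}\ \cite{Robert}). They exist in every layer of a tower of ring class fields, and much of their use depends on this.

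Whether modular forms of several variables do the same for other CM-fields is a natural question in view of Stark's conjectures. De Shalit and Goren \cite{DSG} proposed candidates for quartic fields, built from theta constants, and Goren and Lauter \cite{GL} bounded the primes dividing them.

Geometrically, the question is whether CM points can avoid a hypersurface modulo all primes outside a finite set $S$. For torsion points, the corresponding finiteness statement is Ih's conjecture \cite{BIR}. On the modular curve, Habegger \cite{Habegger} proved finiteness when $S$ is empty. Herrero, Menares and Rivera-Letelier \cite{HMR} allowed any $S$, when the point to be avoided is itself a CM point. In higher dimension, the work of Bruinier and Yang \cite{BY} and of Habegger and Pazuki \cite{HP} concerns special divisors. The same is true of the results on whole Hecke orbits in \cite{Charles} and \cite{SSTT}. For a general hypersurface, arguments with heights meet a known obstacle: a single Galois conjugate may lie extremely close to the hypersurface at one place (\textit{cf.}\ \cite{DH}).

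We consider a tower $x_0,x_1,\dots$ of CM points on a Hilbert modular variety of any dimension, whose conductors grow like $\fl^{2m}$. Our first theorem (\ref{thm:integral}) states that, for every hypersurface $D$ and every $S$, the set of $m$ for which $x_m$ is $S$-integral with respect to $D$ has density zero. As far as we know, this is new even for a non-CM point $D$ of the modular curve.

The second theorem (\ref{thm:forms}) answers the question on units for towers. The quotients of conjugate values of a modular form are $S$-units, for some $S$ and for a set of layers of positive density, if and only if the form has no zero. This excludes all Hilbert and Siegel modular forms of positive weight once the CM-field has degree at least $4$.

The third theorem (\ref{thm:functions}) concerns the values of a modular function, whose zeros and poles may cancel modulo a prime. It covers every function in dimension at most $2$. In higher dimension it covers the functions whose divisor has components with only isolated singularities.

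Two things are left open. We do not prove that the exceptional set of layers is finite, and we do not remove the condition on singularities from the third theorem.

The proofs use no heights and no Diophantine approximation. If many layers were integral, then Hecke operators would produce arbitrarily many functions with $S$-unit values in one layer. We separate these values by power residue symbols at supersingular primes, and obtain more independent $S$-units than Dirichlet's theorem permits. The use of supersingular reduction in such a tower comes from the work of Cornut \cite{Cornut} and Vatsal \cite{Vatsal} on Heegner points. The auxiliary primes are chosen by Chebotarev's theorem, as in Kolyvagin's method.

Section \ref{sec:towers} contains the notations and the properties of towers. The rank estimate is proved in Section \ref{sec:rank}, and each of the last three sections derives one theorem.

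\section{Some properties of towers of CM points}\label{sec:towers}

In this section, we describe the Galois action on a tower and its reduction at supersingular primes.

\subsection{Basic notations}

We regard $\Qb$ as a subfield of $\C$ and write $\iota$ for the complex conjugation. Let $F$ be a totally real field of degree $d$, with ring of integers $\OO$, different $\mathfrak d$ and discriminant $d_F$. Fix $n\ge3$, and let $\Gamma\subset\SL_2(F)$ be the principal congruence subgroup of level $n$ for the lattice $\OO\oplus\mathfrak d^{-1}$. Then
\[
X=\Gamma\backslash\HH^d
\]
is the fine moduli space of principally polarized abelian varieties of dimension $d$ with an action of $\OO$ and a symplectic level $n$ structure. It has a smooth model over $\Z[\zeta_n,1/nd_F]$ \cite{Rapoport}. A point is a CM point if its abelian variety has complex multiplication by a CM-field quadratic over $F$. Since such an abelian variety has potentially good reduction, a CM point has a reduction on this model at every prime of $\Qb$ not dividing $nd_F$.

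Fix a prime $\fl$ of $F$ of degree one, lying over an odd prime $\ell\nmid nd_F$. Let $\Gamma_\fl\subset\SL_2(F)$ be the group defined by the same conditions as $\Gamma$ at all primes except $\fl$. It is dense in $\SL_2(\Q_\ell)$.

For a geometric point of $X$ with abelian variety $A$, in characteristic different from $\ell$, consider the tree of homothety classes of lattices in the Tate module $V_\fl A\cong\Q_\ell^2$. A vertex is \emph{even} if its distance from $T_\fl A$ is even. Such a vertex contains a unique self-dual lattice. Hence it gives a point of $X$, together with a quasi-isogeny from $A$ which preserves the polarization.

A \emph{flag} is an even vertex with an edge at it. Let $Y\to X$ be the finite \'etale covering which parametrizes the subgroups of order $\ell$ of $A[\fl]$. It is geometrically connected, and every flag gives a point of $Y$.

Let $U$ be the Hecke correspondence of $Y$ which sends a flag $(v,e)$ to the $\ell^2$ flags $(v',e')$ such that the path from $v$ to $v'$ has length $2$, does not contain $e$, and ends with $e'$. Its power $U^j$ has the same description with length $2j$. It is finite \'etale over $Y$ on both sides away from $n\ell d_F$, and it is given by a single double coset of an Iwahori subgroup $I\subset\SL_2(\Q_\ell)$. For $Z\subset Y$, we put
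\[
U^{-j}Z:=\{w: U^jw\cap Z\ne\emptyset\}.
\]
The branches of $U^j$ are local isometries. Hence the equidistribution of Hecke points \cite{COU} gives the following.
\begin{itemize}
\item[(E)] Let $C\subset Y(\C)$ be compact, and let $\Omega\subset Y(\C)$ be open and non-empty. For all large $j$ and all $w\in C$, both $U^jw$ and $U^{-j}w$ meet $\Omega$.
\end{itemize}

A \emph{hypersurface} is a non-empty closed subvariety of pure codimension one of $X$ or $Y$; the cusps do not belong to these varieties. Hypersurfaces and functions on $X$ are also regarded on $Y$ by pulling back.

We say that $\Sigma\subset\Z_{\ge0}$ has \emph{density zero} if $|\Sigma\cap[a,a+N)|=o(N)$ uniformly in $a$. This is stronger than having natural density zero.

\subsection{On the Galois action on a tower}

\begin{dfn}
Let $A$ be the abelian variety of a CM point of $X$, with CM-field $K$. Let $\xi\subset V_\fl A$ be a line which is not stable under $K$. The successive even vertices on the ray from $T_\fl A$ to the end $\xi$ give CM points $x_0,x_1,\dots$ of $X$. We call this sequence a tower.
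\end{dfn}

The prime $\fl$ may be split, inert or ramified in $K$. For large $m$, the conductor of the order of $x_{m+1}$ is $\fl^2$ times that of $x_m$. For $m\ge1$, let $w_m\in Y(\Qb)$ be given by the vertex of $x_m$ and the edge pointing back along the ray.

\begin{lem}\label{lem:galois}
Let $k_0$ be a number field. After omitting finitely many terms and renumbering, there are a number field $k\supset k_0$ and a $\Z_\ell$-extension $k_\infty/k$ with the following property. If $k_m$ is the layer of degree $\ell^{2m}$, then $w_m\in Y(k_m)$, and $\Gal(k_{m+j}/k_m)$ permutes the $\ell^{2j}$ flags of $U^jw_m$ simply transitively.
\end{lem}

\begin{proof}
First take $k\supset k_0$ over which $A$ and all its structures and endomorphisms are defined. The Galois group acts on the tree through a compact subgroup $P$ of the one-dimensional $\ell$-adic group $K_\fl^\times/\Q_\ell^\times$. At a good prime which splits completely in the Galois closure of $kK$, the Frobenius $\pi\in K$ is prime to $\bar\pi$, so no power of $\pi$ lies in $F$. Hence $P$ is infinite, and therefore open.

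Since $\xi$ is not stable under $K$, we can identify $V_\fl A$ with $K_\fl=\Q_\ell\oplus\Q_\ell\theta$ in such a way that $\xi=\Q_\ell$. For large $i$, the classes of $1+t\theta$ with $t\in\ell^i\Z_\ell$ form a subgroup $P_i\cong\Z_\ell$. It acts simply transitively on the ball of lines $\Q_\ell(1+t\theta)$, $t\in\ell^i\Z_\ell$. These balls are the sets of ends lying beyond the successive vertices of the ray. Enlarge $k$ so that $P=P_i$, where the ball of $P_i$ belongs to an even vertex, and start the tower at that vertex.
\end{proof}

From now on we use this numbering, and a \emph{conjugate} of $w_m$ means a conjugate over $k$. Thus the conjugates of $w_m$ are the points of $U^mw_0$. In each theorem, $k_0$ is chosen to contain the fields of definition of all the data. Let $M_0$ be the Galois closure of $kK(\zeta_n)$ over $\Q$.

\subsection{On the Verlagerung and half norm maps}

The next lemma is a form of the fact that the image of the Verlagerung acts on CM points only through the cyclotomic character (\cite{Wei}; \cite{OT}, Theorem 2.1). In it, $Y$ is regarded as a scheme over $\Q$, so that all choices of $\zeta_n$ are allowed.

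\begin{lem}\label{lem:ver}
Let $z\in Y(\Qb)$ be a CM point with CM-field $K'$. Let $M$ be a finite Galois extension of $\Q$ containing $K'$ and $\zeta_n$. If $s\in\Gal(\Qb/\Q)$ agrees with $\iota$ on $M$, then $s^2$ fixes $z$.
\end{lem}

\begin{proof}
Let $M^+\subset M$ be the fixed field of $\iota$, and let $a$ be an idele of $M^+$ whose Artin symbol is $s$. The Verlagerung of $s$ is $s^2$, so $s^2$ is the Artin symbol of $a$ regarded as an idele of $M$. By the main theorem of complex multiplication, $s^2$ acts on $z$ through the half norm of $a$ for the reflex type lifted to $M$. This type contains exactly one of each pair of embeddings $\psi,\psi\iota$. Hence the half norm equals $N_{M^+/\Q}(a)$.

The finite part of this idele is $\rho u$ with $\rho\in\Q^\times$ and $u\in\hat\Z^\times$. Since $s$ inverts $\zeta_n$, we have $u\equiv\pm1\bmod n$. Such a scalar acts trivially on $Y$.
\end{proof}

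\subsection{The reduction at supersingular places}

Let $q$ be a prime which does not divide $n\ell$ or the conductor of $K\cap\End A$, which is unramified in $M_0$, and above which $A$ has good reduction. We call an embedding $v:\Qb\to\Qb_q$ a \emph{supersingular place} if its Frobenius on $M_0$ equals $\iota$. Then $q$ splits completely in $F$.

Let $W$ be the ring of Witt vectors of $\F_{q^2}$, and let $Y^{ss}_v\subset Y(\overline\F_q)$ be the set of supersingular points. This set is stable under $U$.

\begin{prop}\label{prop:ss}
Let $v$ be a supersingular place.
\begin{enumerate}[(i)]
\item The set $Y^{ss}_v$ is finite, and its points are rational over $\F_{q^2}$. Every conjugate of $w_m$ belongs to $Y(W)$ and reduces into $Y^{ss}_v$.
\item Every non-empty open set of points of $Y(W)$ with supersingular reduction contains a conjugate of $w_m$, for all large $m$.
\item A function on $Y^{ss}_v$ which is constant on each set $Uw$ is constant.
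\end{enumerate}
\end{prop}

\begin{proof}
The extension $k_\infty/k$ is unramified above $q$. So the conjugates of $w_m$ lie in $Y(W)$ by Lemma \ref{lem:ver}. The primes of $F$ above $q$ are inert in $K$, so the reduction $\bar A$ is supersingular.

The algebra $B=\End_\OO(\bar A)\otimes\Q$ is the totally definite quaternion algebra over $F$ whose finite ramified primes are those above $q$. Let $B^1$ be its group of elements of reduced norm one, regarded over $\Q$. By the Skolem--Noether theorem, every supersingular point admits an $\OO$-linear quasi-isogeny from $\bar A$. We may assume that it preserves the polarization, because every totally positive element of $F$ is a reduced norm. The group $\bar A[q^\infty]$ is a product of $d$ formal groups of dimension one and height two. On each factor the quasi-isogeny has height zero, hence is an isomorphism. Therefore
\[
Y^{ss}_v=B^1(\Q)\backslash B^1(\mathbb A_f)/C^q\,B^1(\Q_q),
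\]
where $C^q$ is the level group of $Y$ away from $q$. This set is finite.

On each of the $d$ factors, the deformation given by $A$ is a canonical lifting. Modulo $q^N$, its endomorphism ring is $\OO_{K,\mathfrak q}+q^{N-1}\OO_{B,\mathfrak q}$ (\cite{Gross}, Proposition 3.3). Hence the stabilizer $C_N\subset B^1(\Q_q)$ of the deformation modulo $q^N$ is open of index $q^{2d(N-1)}$. By the theorem of Serre and Tate,
\[
Y_N:=B^1(\Q)\backslash B^1(\mathbb A_f)/C^qC_N
\]
is a set of points of $Y$ modulo $q^N$. It contains $w_0$, and it has $q^{2d(N-1)}$ points above each point of $Y^{ss}_v$.

By strong approximation, $Y_N=\Gamma_N\backslash\SL_2(\Q_\ell)/I$ for a cocompact lattice $\Gamma_N$, compatibly with $U$. The action of $\SL_2(\Q_\ell)$ on $\Gamma_N\backslash\SL_2(\Q_\ell)$ is mixing \cite{HM}. Thus $U^mw_0$ covers $Y_N$ for all large $m$. In particular $Y_N\subset Y(W/q^N)$, which completes (i). By smoothness, exactly $q^{2d(N-1)}$ points of $Y(W/q^N)$ lie above a point of $Y(\F_{q^2})$. So $Y_N$ consists of all the points with supersingular reduction, and (ii) follows.

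For (iii), pull the function back to the flags of the tree. Among the $\ell+1$ flags whose edge leads to a given odd vertex, any $\ell$ lie in a common set $Uw$. So the value depends only on that odd vertex. Similarly, any $\ell$ of the $\ell+1$ neighbours of an even vertex carry the same value, so all of them do. Since the tree is connected, the function is constant.
\end{proof}

\section{The rank of the group generated by singular values}\label{sec:rank}

In this section, we prove the proposition from which the theorems follow.

Fix a prime $r\equiv1\bmod 8$ which is a primitive root modulo $\ell^2$ and is unramified in $M_0$. Let $S$ be a finite set of rational primes. We assume that it contains the divisors of $n\ell d_F$, and that the fibres of $Y$ outside $S$ are geometrically irreducible. For a hypersurface defined over $k$, its \emph{closure} means the Zariski closure in the model over $\OO_k[1/S]$.

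\begin{prop}\label{prop:rank}
No subgroup $\mathcal U\subset k(Y)^\times$ has all of the following properties.
\begin{enumerate}[(a)]
\item The image of $\mathcal U$ in $\operatorname{Div}(Y_k)\otimes\F_r$ has infinite dimension.
\item For every $\varphi\in\mathcal U$ and every supersingular place $v$ outside $S$, the closure of the support of $\dv\varphi$ does not meet $Y^{ss}_v$.
\item For any $\varphi_1,\dots,\varphi_t\in\mathcal U$, there are infinitely many $m$ such that all the quotients $\varphi_i(\sigma w_m)/\varphi_i(w_m)$, $\sigma\in\Gal(k_m/k)$, are defined and are $S$-units.
\end{enumerate}
\end{prop}

Suppose that $\mathcal U$ satisfies (b). We call a supersingular place $v$ \emph{admissible} if $q\notin S$ and $q\equiv\pm1\bmod r$. For $\varphi\in\mathcal U$, there is an integer $a$ such that $q^{-a}\varphi$ is invertible at the generic point of the special fibre of $Y_W$. By (b), it is then invertible at the points of $Y^{ss}_v$. Taking its values in $\F_{q^2}^\times/\F_{q^2}^{\times r}\cong\F_r$, we obtain a homomorphism into a finite group:
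\[
\chi_v:\mathcal U\longrightarrow\operatorname{Map}(Y^{ss}_v,\F_r)/\{\text{constants}\}.
\]
Two lemmas are needed to show that these homomorphisms detect divisors modulo $r$.

\begin{lem}\label{lem:lift}
Let $\varphi\in k(Y)^\times$ satisfy $\dv\varphi\not\equiv0\bmod r$. Let $p\not\equiv\pm1\bmod r$ be a sufficiently large prime which splits completely in $M_0$. Then there are a CM point $z$ outside $\dv\varphi$ and a valuation of $\Qb$ with $\ord p=1$, such that $\ord\varphi(z)=a/e$ with integers $a,e$ prime to $r$.
\end{lem}

\begin{proof}
Take a component of $\dv\varphi$ whose multiplicity $a$ is prime to $r$, and a prime of $k$ above $p$. Since $p$ is large, $\varphi$ has no zero or pole along this fibre, and the reduction of the component has a smooth point $\bar z\in Y(\overline\F_p)$ which lies on no other component.

The $p$-divisible group at $\bar z$ is a product of $d$ groups of dimension one and height two. Accordingly, the completed local ring is $W(\overline\F_p)[[t_1,\dots,t_d]]$, where $t_i$ is the deformation parameter of the $i$-th factor. For an ordinary factor we take $1+t_i$ to be the Serre--Tate coordinate. In this ring, $\varphi$ is a unit times $u^a$, where
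\[
u=u_0+u_1t_1+\dots+u_dt_d+\cdots,\qquad p\mid u_0 .
\]
By smoothness we may assume that $u_1$ is a unit.

By Tate's theorem, the abelian variety at $\bar z$ has complex multiplication by a CM-field $K'$ quadratic over $F$. For $i\ge2$, take the canonical lifting of the $i$-th factor with respect to $K'$. It is defined over an extension of ramification index at most $2$, so $\ord t_i\ge1/2$. For the first factor, take a quasi-canonical lifting of level one. Then $\ord t_1=1/e$, where $e=p-1$ if the factor is ordinary, and $e=p+1$ or $2p$ if it is not (\cite{Gross}, Proposition 5.3).

An order of $K'$ acts on the resulting lifting, so it is a CM point $z$. The term $u_1t_1$ has strictly smaller valuation than all the other terms of $u$. Hence $\ord\varphi(z)=a/e$.
\end{proof}

\begin{lem}\label{lem:detect}
If $\varphi\in\mathcal U$ and $\dv\varphi\not\equiv0\bmod r$, then $\chi_v(\varphi)\ne0$ for some admissible place $v$.
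\end{lem}

\begin{proof}
By (E), there is a member $z_0$ of the tower outside $\dv\varphi$. Since $M_0\cap\Q(\zeta_r)=\Q$, there are arbitrarily large primes $p$ as in Lemma \ref{lem:lift}. Take one above which $\varphi(z_0)$ is a unit. Let $z$ be the point given by the lemma, let $K'$ be its CM-field, and put
\[
\alpha:=\varphi(z)/\varphi(z_0).
\]
Let $M$ be the Galois closure of $M_0K'$. It is an extension of $M_0$ of exponent at most $2$. Let $M'$ be generated over $M$ by all the conjugates of $z$ and $z_0$ over $\Q$. It is Galois over $\Q$ and abelian over $M$.

The residue fields of $M$ above $p$ are contained in $\F_{p^2}$, and $r\nmid 2p(p^2-1)$. By local class field theory, the ramification indices of $p$ in $L:=M'(\zeta_r)$ are prime to $r$. Hence $\alpha$ is not an $r$-th power in $L$. Since $r$ is odd, there is a sign $\varepsilon=\pm1$ such that
\[
\beta:=\alpha\cdot(\iota\alpha)^{\varepsilon}
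\]
is not an $r$-th power in $L$.

We claim that some $s\in\Gal(\Qb/\Q)$ agrees with $\iota$ on $M'$ and satisfies $s\zeta_r=\zeta_r^\varepsilon$. For $\varepsilon=-1$, take $s=\iota$. For $\varepsilon=1$, note that the ramification index of $r$ in $M$ is at most $2$, so $M\cap\Q(\zeta_r)\subset\Q(\sqrt r)$. Since $r\equiv1\bmod8$, an element of order $4$ of $\F_r^\times$ is a square. Hence there is $s_0$ which agrees with $\iota$ on $M$ and has order $4$ on $\Q(\zeta_r)$. By Lemma \ref{lem:ver}, $s_0^2$ is trivial on $M'$. So $s=\iota s_0^2$ has the required property.

For $\gamma\in L^\times$, let $\kappa_\gamma:\Gal(\Qb/L)\to\mu_r$ be the Kummer character. We have $s^2\in\Gal(\Qb/L)$, and for $\tau\in\Gal(\Qb/L)$,
\[
\kappa_\alpha\bigl((\tau s)^2\bigr)
=\kappa_\alpha(\tau)\,\kappa_\alpha(s\tau s^{-1})\,\kappa_\alpha(s^2)
=\kappa_\beta(\tau)\,\kappa_\alpha(s^2).
\]
Since $\kappa_\beta$ is non-trivial, we can choose $\tau$ so that this value is not $1$.

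By Chebotarev's theorem, there is a place $v$, of arbitrarily large residue characteristic $q$, whose Frobenius on the Galois closure of $L(\alpha^{1/r})$ is $\tau s$. This place is admissible, and $\alpha$ is not an $r$-th power in $W[1/q]$. The Frobenius on $M$ is $\iota$. Therefore $z$ and $z_0$ have supersingular reduction, and they lie in $Y(W)$ by Lemma \ref{lem:ver}. By Hensel's lemma, the function defining $\chi_v(\varphi)$ takes different values at their reductions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
Suppose that $\mathcal U$ satisfies (a), (b) and (c). Fix an integer
\[
t>\ell^2\,(|S|+1)\,[k:\Q].
\]
We choose $\varphi_1,\dots,\varphi_t\in\mathcal U$ and admissible places $v_1,\dots,v_t$ inductively, so that
\begin{equation}\label{eq:triangular}
\chi_{v_i}(\varphi_i)\ne0,\qquad \chi_{v_i}(\varphi_j)=0\quad(j>i).
\end{equation}
Indeed, the common kernel of $\chi_{v_1},\dots,\chi_{v_{j-1}}$ has finite index in $\mathcal U$. By (a), it contains a function $\varphi_j$ with $\dv\varphi_j\not\equiv0\bmod r$. Lemma \ref{lem:detect} then gives $v_j$.

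Take $m$ as in (c), so large that the conjugates of $w_{m-1}$ reduce onto $Y^{ss}_{v_i}$ for every $i$. This is possible by Proposition \ref{prop:ss}. Put $G:=\Gal(k_m/k)$. Let $E_i\subset k_m^\times$ be the group generated by
\[
\varphi_j(\tau w_m)/\varphi_j(w_m)\qquad(\tau\in G,\ j\ge i),
\]
and put $E_{t+1}:=1$. These groups are stable under $G$, and each $v_i$ maps them into $W^\times$. Define
\[
\theta_i:E_1\longrightarrow\operatorname{Map}(G,\F_r)
\]
by letting $\theta_i(u)(\sigma)$ be the class of $\sigma u$ modulo $r$-th powers at $v_i$. By (\ref{eq:triangular}), we have $\theta_i(E_{i+1})=0$.

Let $b_i(\sigma)$ be the value of a representative of $\chi_{v_i}(\varphi_i)$ at the reduction of $\sigma w_m$. Then $\theta_i(E_i)$ is the $\F_r[G]$-module spanned by the functions $\sigma\mapsto b_i(\sigma\tau)-b_i(\sigma)$.

The orbits of $C:=\Gal(k_m/k_{m-1})$ on the conjugates of $w_m$ are the sets $Uw$, where $w$ is a conjugate of $w_{m-1}$. By Proposition \ref{prop:ss} (iii), $b_i$ is not invariant under $C$. As $\F_r[G]$ is semisimple, $\theta_i(E_i)$ has an irreducible constituent on which $C$ acts non-trivially. Its characters have order at least $\ell^{2m-1}$, and $r$ is a primitive root modulo every power of $\ell$. Hence
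\[
\dim_{\F_r}\theta_i(E_i)\ge(\ell-1)\ell^{2m-2}\ge\ell^{2m-2}.
\]
Applying this to the filtration of $E_1/E_1^r$ by the images of the $E_i$, we obtain
\[
\dim_{\F_r}E_1/E_1^r\ge t\,\ell^{2m-2}>(|S|+1)\,[k_m:\Q].
\]
On the other hand, $E_1$ is a group of $S$-units of $k_m$ by (c). By Dirichlet's theorem, it is generated by at most $(|S|+1)[k_m:\Q]$ elements. This is a contradiction.
\end{proof}

\section{Integral points in a tower}

Let $D\subset X$ be a hypersurface defined over $\Qb$, and let $S$ be a finite set of primes containing the divisors of $n\ell d_F$. A CM point is \emph{$S$-integral with respect to $D$} if its reduction lies outside the closure of $D$ at every prime of $\Qb$ not above $S$.

\begin{thm}\label{thm:integral}
For every tower $(x_m)$, every hypersurface $D\subset X$ defined over $\Qb$ and every $S$, the set
\[
\{m: x_m\text{ is $S$-integral with respect to }D\}
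\]
has density zero.
\end{thm}

We use the following standard consequence of the correspondence principle of Furstenberg.

\begin{lem}\label{lem:density}
Suppose that $\Sigma\subset\Z_{\ge0}$ does not have density zero. Then there is an infinite set $J\subset\Z_{\ge1}$ such that, for every finite $J_0\subset J$, we have $m+J_0\subset\Sigma$ for infinitely many $m$.
\end{lem}

\begin{proof}
Consider the shifts of the characteristic function of $\Sigma$ in $\{0,1\}^{\Z_{\ge0}}$. Average their Dirac measures over longer and longer intervals in which $\Sigma$ has a proportion bounded from below. A weak limit is invariant under the shift, is supported on the limit points of the shifts, and gives positive mass to the sequences beginning with $1$. By Poincar\'e's recurrence theorem, some limit point has infinitely many entries equal to $1$. Let $J$ be the set of their positive indices.
\end{proof}

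\begin{proof}[Proof of Theorem \ref{thm:integral}]
We may assume that $D$ is defined over $k$, and we may enlarge $S$ as in Section \ref{sec:rank}. Suppose that the set $\Sigma$ in the theorem does not have density zero, and take $J$ by Lemma \ref{lem:density}. Let $\mathcal D$ be the set of the $k$-irreducible components of the hypersurfaces $U^{-j}D\subset Y$, $j\in J$. Let $\mathcal U\subset k(Y)^\times$ consist of the functions whose divisors are supported on members of $\mathcal D$. We check the three properties in Proposition \ref{prop:rank}.

(a) By (E), the union of the $U^{-j}D$ is dense, so $\mathcal D$ is infinite. The group $\operatorname{Pic}(Y_k)$ is finitely generated, by the theorems of Mordell--Weil and N\'eron--Severi applied to a smooth compactification. Hence the image of $\mathcal U$ has finite codimension in the $\F_r$-space with basis $\mathcal D$.

(b) Let $v$ be a supersingular place outside $S$. For large $m\in\Sigma$, the conjugates of $w_m$ are $S$-integral and reduce onto $Y^{ss}_v$. So the closure of $D$ does not meet $Y^{ss}_v$. Since $U$ is finite \'etale and preserves $Y^{ss}_v$, the same holds for $U^{-j}D$.

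(c) Suppose that $m+j\in\Sigma$. All the points of $U^jw_m$ are conjugates of $w_{m+j}$. Hence $w_m$ and its conjugates are $S$-integral with respect to $U^{-j}D$. Therefore, for given $\varphi_1,\dots,\varphi_t\in\mathcal U$, there are infinitely many $m$ for which the conjugates of $w_m$ are $S$-integral with respect to all the $\dv\varphi_i$. At a prime outside $S$, the valuation of $\varphi_i(\sigma w_m)$ is then determined by the order of $\varphi_i$ along the irreducible fibre of $Y$. In particular it does not depend on $\sigma$.

This contradicts Proposition \ref{prop:rank}.
\end{proof}

\begin{rmk}
If $x_m\in D$, then $U^mw_0\subset D$. By (E), this happens for only finitely many $m$. So the intersections given by the theorem are isolated intersections in positive characteristic.
\end{rmk}

\section{Modular forms and elliptic units}

In this section, we determine the forms to which the construction of elliptic units extends.

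Let $f\ne0$ be a Hilbert modular form of parallel integral weight for $\Gamma$, defined over $k$. By this we mean a section of a power of the Hodge line bundle on $X_k$, so for $d=1$ poles at the cusps are allowed. Fix a non-zero invariant $d$-form on $A$ over $k$. Transport it by the quasi-isogeny to the abelian variety of $x_m$, and evaluate $f$ on this pair. We obtain a number
\[
f_m\in k_m ,
\]
whose conjugates over $k$ are the corresponding values at the other vertices of $U^mw_0$.

In analytic terms, $f_m$ is a constant multiple of $(f|\gamma_m)(\tau)$, where $\tau\in\HH^d$ represents $A$ and $\gamma_m\in\Gamma_\fl$ gives the vertex of $x_m$. Let $\sigma$ be a topological generator of $\Gal(k_\infty/k)$. For $d=1$ and $f=\Delta$, the numbers $f_m^{\sigma-1}$ are classical elliptic units.

\begin{thm}\label{thm:forms}
Let $(x_m)$ be a tower.
\begin{enumerate}[(i)]
\item If $f$ has no zero in $\HH^d$, there is a finite set $S$ such that $f_m^{\sigma-1}$ is an $S$-unit for every $m$.
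\item If $f$ has a zero in $\HH^d$, then for every finite set $S$, the set of $m$ such that $f_m\ne0$ and $f_m^{\sigma-1}$ is an $S$-unit has density zero.
\end{enumerate}
If $d\ge2$ and the weight is positive, the second case always occurs.
\end{thm}

A prime could divide all the conjugates of $f_m$ and disappear from their quotients. The following lemma excludes this.

\begin{lem}\label{lem:horocycle}
For every hypersurface $D\subset X$, there is $j$ such that no point $w\in Y(\C)$ satisfies $U^jw\subset D$.
\end{lem}

\begin{proof}
Put $Z_j:=\{w:U^jw\subset D\}$. It is Zariski closed, and $UZ_{j+1}\subset Z_j$. Suppose that no $Z_j$ is empty. Then the decreasing closed sets $U^jZ_j$ have a common point $y_0$. By K\"onig's lemma, there is a ray in the tree of $y_0$ whose successive flags give points $y_j\in Z_j$ with $y_j\in Uy_{j+1}$. By (E), no subsequence of $(y_j)$ stays in a compact set.

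Represent $y_j$ by a fixed $\tau\in\HH^d$ and self-dual lattices $\Lambda_j\subset F^2$, with $\Lambda_0=\OO\oplus\mathfrak d^{-1}$. For an $F$-line $L\subset F^2$, let $c_L(j)$ be the covolume of $L\cap\Lambda_j$ for the metric defined by $\tau$. By reduction theory, $\min_Lc_L(j)$ tends to $0$, whereas $c_L(j)c_{L'}(j)$ is bounded from below for $L\ne L'$. Moreover, $c_L(j)$ changes at each step by a factor between $\ell^{-1}$ and $\ell$. Hence the minimum is attained by one line $L$ for all large $j$. Since $c_L(j)\to0$, the ray tends to the end defined by $L$.

A unipotent element $\gamma\in\Gamma_\fl$ which fixes $L$ fixes the ray from some point on. So $\gamma\Lambda_0$ is a vertex of $U^jy_j$ for large $j$, and $\gamma^{-1}\tau$ lies over $D$. After $L$ is moved to the cusp $\infty$, these elements form a dense group of translations of $\R^d$. Thus the inverse image of $D$ in $\HH^d$ contains a translate of $\R^d$. This is impossible for a proper complex analytic subset.
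\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Let $D$ be the zero set of $f$. Enlarge $S$ so that, outside $S$, the variety $A$ has good reduction, the chosen $d$-form generates the Hodge bundle of $A$, and $f$ extends to a section whose zero set is the closure of $D$. The quasi-isogenies are isomorphisms away from $\ell$. Hence $f_m$ is integral outside $S$, and a prime outside $S$ divides it if and only if $x_m$ meets $D$ at that prime. This proves (i).

For (ii), take $j$ by Lemma \ref{lem:horocycle}. On the model of $Y$, the points $w$ such that $U^jw$ lies in the closure of $D$ form a closed set with empty generic fibre. After enlarging $S$, this set is empty.

Let $m\ge j$, and suppose that $f_m^{\sigma-1}$ is an $S$-unit. If a prime outside $S$ divides $f_m$, it divides all the conjugates of $f_m$. Then $U^jw_{m-j}$ reduces into the closure of $D$, which is impossible. So $x_m$ is $S$-integral with respect to $D$, and (ii) follows from Theorem \ref{thm:integral}.

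Finally, let $d\ge2$. If $f$ has positive weight and no zero, then $1/f$ is a holomorphic form of negative weight by Koecher's principle. There is no such form.
\end{proof}

A scalar-valued Siegel modular form of degree $d$ and level $n$ pulls back to a Hilbert modular form of parallel weight on $X$. This gives the following.

\begin{cor}
Let $K$ be a CM-field of degree $2d\ge4$. Let $f$ be a Siegel modular form of degree $d$, level $n$ and positive integral weight, with algebraic Fourier coefficients. For every tower with CM-field $K$ and every finite set $S$, the set of $m$ such that $f_m\ne0$ and $f_m^{\sigma-1}$ is an $S$-unit has density zero.
\end{cor}

\section{Modular functions and units}

When $d\ge2$, a function can take a unit value at a point which meets both its zeros and its poles modulo a prime. For this reason, the next theorem does not follow from Theorem \ref{thm:integral}.

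\begin{thm}\label{thm:functions}
Let $\varphi\in\Qb(X)^\times$ have a zero or a pole on $X$. Assume that every irreducible component of $\dv\varphi$ has at most finitely many singular points. Then, for every tower $(x_m)$ and every finite set $S$, the set of $m$ for which $\varphi(x_m)$ is defined and is an $S$-unit has density zero.

In particular, for $d=2$ this holds for every non-constant function.
\end{thm}

The following lemma is proved by a monodromy argument of the kind used by Edixhoven and Yafaev \cite{EY}.

\begin{lem}\label{lem:bounded}
Let $d\ge2$. Let $D_1\subset X$ be an irreducible hypersurface, and let $\tilde D$ be an irreducible analytic component of its inverse image in $\HH^d$. Then the stabilizer $H$ of $\tilde D$ in $\Gamma_\fl$ is bounded in $\SL_2(\Q_\ell)$.
\end{lem}

\begin{proof}
The group $H\cap\Gamma$ contains the monodromy group of the universal abelian scheme over the smooth locus of $D_1$. The identity component of the Zariski closure of this monodromy group is semisimple (\cite{Deligne}, 4.2.9). It is non-trivial, because $\dim D_1>0$ and so the family is not isotrivial. Hence $H\cap\Gamma$ is not virtually solvable. Since every proper Lie subalgebra of $\mathfrak{sl}_2$ is solvable, the closure of $H$ in $\SL_2(\Q_\ell)$ is open.

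An open subgroup of $\SL_2(\Q_\ell)$ is either compact or the whole group. In the latter case, all the even vertices in the tree of a point of $D_1$ would give points of $D_1$. This contradicts (E).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functions}]
For $d=1$, the zeros and the poles remain disjoint modulo all but finitely many primes, and the assertion follows from Theorem \ref{thm:integral}. So let $d\ge2$.

Choose $k$ so that $\varphi$, the components of its divisor and their singular points are defined over $k$. We also require a $k$-rational point above each singular point, on a resolution of the component. Choose $r$ prime to all the multiplicities of $\dv\varphi$. Enlarge $S$ as in Section \ref{sec:rank}, and so that outside $S$ each component is smooth except at the reductions of its singular points.

Suppose that the set $\Sigma$ in the theorem does not have density zero, and take $J$ by Lemma \ref{lem:density}. Let $\mathcal U\subset k(Y)^\times$ be generated by the functions
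\[
\varphi_j(w):=\prod_{w'\in U^jw}\varphi(w')\qquad(j\in J).
\]
We again check the properties in Proposition \ref{prop:rank}.

(a) Take $\tilde D$ above a component of $\dv\varphi$. The translates of $\tilde D$ by $\Gamma_\fl$ give an irreducible hypersurface $D_\omega\subset Y$ for every flag $\omega$ of the tree. The flags for which $D_\omega$ lies over a given hypersurface of $X$ form finitely many $H$-orbits. By Lemma \ref{lem:bounded}, they are finite in number.

The order of $\varphi$ along $D_\omega$ depends only on the vertex of $\omega$. So it defines a non-zero function $\mu$ with finite support on the even vertices. The order of $\varphi_j$ along $D_\omega$ is the sum of $\mu$ over $U^j\omega$.

Let $v^*$ be an extreme vertex of the convex hull of the support of $\mu$. Follow a path of length $2j$ from $v^*$ away from the hull. Let $\omega_j$ consist of its last vertex and an edge pointing further away. Then $v^*$ is the only vertex of the support which occurs in $U^j\omega_j$. Hence $\varphi_j$ has order $\mu(v^*)\not\equiv0\bmod r$ along $D_{\omega_j}$. Infinitely many of the $D_{\omega_j}$, $j\in J$, are distinct, so (a) holds.

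(b) Let $v$ be a supersingular place outside $S$. Since $U$ preserves $Y^{ss}_v$, it is enough to treat $\varphi$ itself. Suppose that a point of $Y^{ss}_v$ lies over the closure of a component $D_1$ of $\dv\varphi$. This point is rational over $\F_{q^2}$.

Its residue disc contains a non-empty open set of smooth points of $D_1(W)$. At a smooth point of the reduction this follows from Hensel's lemma, and at a singular point it follows from the rational point on the resolution. Such an open set is Zariski dense in $D_1$, so it contains a point which lies on no other component. At this point $\varphi$ or $1/\varphi$ is regular and vanishes. Hence $\varphi$ takes no unit value on a neighbourhood of it in $Y(W)$. By Proposition \ref{prop:ss} (ii), this neighbourhood contains a conjugate of $w_m$ for all large $m\in\Sigma$. This contradicts the definition of $\Sigma$.

(c) If $m+j\in\Sigma$, then by Lemma \ref{lem:galois},
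\[
\varphi_j(w_m)=N_{k_{m+j}/k_m}\bigl(\varphi(w_{m+j})\bigr)
\]
is an $S$-unit. So (c) follows from the choice of $J$.

This contradicts Proposition \ref{prop:rank}, and the first assertion is proved. For $d=2$, the components are curves, so the condition on singularities always holds. A function with no zero and no pole on $X$ is constant by Koecher's principle. This gives the last assertion.
\end{proof}

\end{document}
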